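\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cls}[1]{\{\!\{#1\}\!\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Convergence of the iterative Wiener--Hopf method]
{A short proof of convergence for the iterative Wiener--Hopf method
with exponential factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wiener--Hopf equations, exponential factors, iterative methods}

\begin{document}

\begin{abstract}
Kisil's iterative method solves a triangular Wiener--Hopf system with
factors $e^{\pm i\alpha L}$ by alternating between two scalar problems.
We give a direct proof that it converges geometrically for large $L$.
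The contraction is read off from the two iteration formulae with one
elementary inequality, and no auxiliary sequences or equations are
needed. The same estimates give existence and uniqueness of the exact
solution. A rational example shows that the exponent in the rate cannot
be improved.
\end{abstract}

\maketitle

\section{Introduction}

A boundary condition which changes type at two points usually leads to a
$2\times2$ Wiener--Hopf system. The distance $L$ between the points
enters through exponential factors, and an explicit matrix factorisation
is rarely available~\cite{survey}. Kisil~\cite{Kisil} showed how to
replace it by a sequence of scalar problems. The purpose of this note is
to simplify the convergence theory of that method.

The system in question is
\begin{equation}\label{eq:main}
\begin{pmatrix}\Phi_-^{(0)}\\ \Phi_-^{(L)}\end{pmatrix}
=\begin{pmatrix}A& Be^{i\alpha L}\\ Ce^{-i\alpha L}&0\end{pmatrix}
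\begin{pmatrix}\Psi_+^{(0)}\\ \Psi_+^{(L)}\end{pmatrix}
+\begin{pmatrix}f_1\\ f_2\end{pmatrix},
\qquad a\le\im\alpha\le b,
\end{equation}
where $a<0<b$ and $L>0$. The functions $A,B,C,f_1,f_2$ of $\alpha$ are
given, and the unknowns are analytic in the half-planes indicated by
their subscripts. The main theorem of \cite{Kisil}, Theorem~4.1 there,
states that for large $L$ the differences of consecutive iterates
contract by a factor $q<1$, and bounds the error accordingly. (All our
comparisons are with the arXiv text.)

Treating two edges in turn is an old idea. It underlies Schwarzschild's
series~\cite{Schw} and the approximate methods in
\cite[Chapter~5]{Noble}. Abrahams and Wickham~\cite{AW} obtained series
for the factors of matrices with exponential entries, and related
large-$L$ estimates occur in the theory of finite sections~\cite{BS}.
Kisil's scheme has been applied to trailing-edge noise~\cite{KA},
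extended to $n\times n$ systems~\cite{PKA} and adapted to
lattices~\cite{MAK}. The only proof of its convergence theorem known to
us is the original one.

That proof introduces two auxiliary sequences. It finds recurrences for
them by solving each scalar problem again for its other unknown, and
estimates them by means of the Szeg\H{o} projection and the Poisson
formula. The contraction must then be transferred to the iterates. This
last step is not justified as written, since it bounds a quotient of two
norms by the quotient of their upper bounds.

We keep Kisil's idea of measuring the two unknowns on opposite edges of
the strip, but estimate the iterates themselves. The argument has two
steps:
\begin{enumerate}
\item Taking a plus part allows an $L_2$ norm to be moved to a lower
line, and taking a minus part allows it to be moved to a higher one.
\item Each iteration formula already contains the splitting needed to
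cross the strip. The two formulae therefore gain the factors $e^{-bL}$
and $e^{aL}$.
\end{enumerate}
The auxiliary sequences, the second pair of scalar solutions, the Poisson
formula and the transfer step all become unnecessary.

Section~\ref{sec:prelim} fixes the function classes and
Section~\ref{sec:iter} derives the scheme. The convergence proof is in
Section~\ref{sec:conv}; its only ingredient is the one-line
Lemma~\ref{lem:key}. Section~\ref{sec:ex} contains two examples on the
sharpness of the result, which are not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes of functions}

Let $H$ be the space of Fourier transforms
\[
F(\alpha)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}f(t)e^{i\alpha t}\,dt,
\qquad e^{-at}f,\ e^{-bt}f\in L_2(\mathbb R).
\]
For $a\le c\le b$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\norm{F}_c^2:=\int_{\mathbb R}|F(x+ic)|^2\,dx
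=\int_{\mathbb R}e^{-2ct}|f(t)|^2\,dt .
\end{equation}
The space $H$ is complete in the norm $\norm{\cdot}_a+\norm{\cdot}_b$,
which dominates every $\norm{\cdot}_c$. Restricting $f$ to $t>0$ and to
$t<0$ gives the additive splitting $F=F^++F^-$ and the decomposition
$H=H^+\oplus H^-$.

By the Paley--Wiener theorems~\cite{PW}, the spaces $H$, $H^+$, $H^-$
consist of the functions analytic in $a<\im\alpha<b$, $\im\alpha>a$,
$\im\alpha<b$ respectively, with uniformly bounded $L_2$ norms on
horizontal lines. Each is therefore preserved under multiplication by a
bounded analytic function on its domain. In particular $e^{i\alpha L}$
preserves $H^+$ and $e^{-i\alpha L}$ preserves $H^-$.

H\"older continuity will always include the point at infinity. That is,
for some $0<\lambda\le1$,
\[
|F(\alpha)-F(\beta)|\le\const\,\chi(\alpha,\beta)^\lambda,\qquad
\chi(\alpha,\beta)=\frac{|\alpha-\beta|}
{\langle\alpha\rangle\langle\beta\rangle}\le1,
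\]
where $\langle\alpha\rangle=(1+|\alpha|^2)^{1/2}$. The class $\cls{a,b}$
consists of the members of $H$ which are H\"older on the closed strip.
They are bounded and vanish at infinity. Put
$\cls{a,\infty}=\cls{a,b}\cap H^+$ and
$\cls{-\infty,b}=\cls{a,b}\cap H^-$. We call $K$ \emph{admissible} if
$K-1\in\cls{a,b}$ and $K$ has index zero and no zeros on the closed
strip.

The following classical scalar results are needed in order to write the
scheme down; see \cite{GC,Musk}, and \cite{strip} for an account on a
strip. Part~(i) is the Plemelj--Privalov theorem. It also shows that the
classes just defined are those of~\cite{Kisil}.

\begin{thm}[Scalar splittings]\label{thm:split}\leavevmode
\begin{enumerate}
\item[(i)] If $F\in H$ is H\"older on a line $\im\alpha=c$,
$a\le c\le b$, then $F^+$ is H\"older on $\im\alpha\ge c$ and $F^-$ is
H\"older on $\im\alpha\le c$. In particular, $F\mapsto F^\pm$ preserves
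$\cls{a,b}$.
\item[(ii)] An admissible $K$ factorises as $K=K_+K_-$, with
$K_+^{\pm1}-1\in\cls{a,\infty}$ and $K_-^{\pm1}-1\in\cls{-\infty,b}$.
\end{enumerate}
\end{thm}

Our hypotheses are those of \cite{Kisil}. The coefficients $A,B,C$ are
admissible and independent of $L$, and $f_1,f_2\in\cls{a,b}$. A
\emph{solution} of \eqref{eq:main} has its minus functions in
$\cls{-\infty,b}$ and its plus functions in $\cls{a,\infty}$.

\subsection{Properties of the splittings}

Convergence will follow from this standard consequence
of~\eqref{eq:planch}.

\begin{lem}\label{lem:key}
If $F\in H$ and $a\le c\le d\le b$, then
$\norm{F^+}_d\le\norm{F}_c$ and $\norm{F^-}_c\le\norm{F}_d$.
\end{lem}

\begin{proof}
In \eqref{eq:planch}, $e^{-2dt}\le e^{-2ct}$ for $t>0$, and the reverse
holds for $t<0$.
\end{proof}

The next lemma plays no part in the estimates. It serves only to check
that the solution lies in the H\"older classes, which is not verified
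in~\cite{Kisil}.

\begin{lem}\label{lem:reg}
Multiplication by $e^{\pm i\alpha L}$ preserves $\cls{a,b}$. If $K$ is
admissible, $\Phi\in H^-$ and $\Psi\in H^+$, then $(K\Phi)^+$ and
$(K\Psi)^-$ belong to $\cls{a,b}$.
\end{lem}

\begin{proof}
Let $F\in\cls{a,b}$ have exponent $\lambda$, and let $G$ be bounded and
Lipschitz on the strip or on one of its edges. For $|\alpha|\ge|\beta|$
in that set,
\[
|F(\alpha)|\le\const\,(\langle\alpha\rangle\langle\beta\rangle)^{-\lambda/2},
\qquad |G(\alpha)-G(\beta)|\le\const\,|\alpha-\beta|^{\lambda/2}.
\]
Hence $|F(\alpha)||G(\alpha)-G(\beta)|+|G(\beta)||F(\alpha)-F(\beta)|
\le\const\,\chi(\alpha,\beta)^{\lambda/2}$, so $FG$ is H\"older there.
The choice $G=e^{\pm i\alpha L}$ gives the first claim.

Since $a<b$, the Cauchy--Schwarz inequality in the Fourier integral
shows that $\Phi$ and its derivative are bounded on $\im\alpha=a$. Thus
$(K-1)\Phi$ is H\"older on this line, and Theorem~\ref{thm:split}(i)
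applies to $(K\Phi)^+=((K-1)\Phi)^+$. For $\Psi$ use the line
$\im\alpha=b$.
\end{proof}

\section{The iterative Wiener--Hopf procedure}\label{sec:iter}

This section recalls the construction of \cite{Kisil}. Write
$\Phi=\Phi_-^{(L)}$, $\Psi=\Psi_+^{(0)}$, $U=\Phi_-^{(0)}/B_-$ and
$V=B_+\Psi_+^{(L)}$, and put
\[
K_1=\frac{A}{CB_-},\qquad K_3=\frac{A}{B_-},\qquad
f_4=\frac{f_1}{B_-},\qquad f_3=K_1f_2-e^{-i\alpha L}f_4 .
\]
Then $K_1,K_3$ are admissible and $f_3,f_4\in\cls{a,b}$. Divide the
first row of \eqref{eq:main} by $B_-$, multiply the second by $K_1$, and
eliminate $K_3\Psi$ from the second. This gives the equivalent system
\[
U=K_3\Psi+e^{i\alpha L}V+f_4,\qquad K_1\Phi=e^{-i\alpha L}U-V+f_3 .
\]
Here $\Phi,U\in H^-$ and $\Psi,V\in H^+$. Taking the plus and minus parts
of both equations, we obtain
\begin{gather}
U=(K_3\Psi)^-+f_4^-,\qquad V=f_3^+-(K_1\Phi)^+,\label{eq:UV}\\
(K_3\Psi)^+=g+e^{i\alpha L}(K_1\Phi)^+,\qquad
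(K_1\Phi)^-=h+e^{-i\alpha L}(K_3\Psi)^-,\label{eq:pair}
\end{gather}
where $g=-f_4^+-e^{i\alpha L}f_3^+$ and $h=f_3^-+e^{-i\alpha L}f_4^-$.

For $\Psi,G\in H^+$ and admissible $K$, the equation $(K\Psi)^+=G$ says
that $K_+\Psi-G/K_-\in H^-$, that is, $K_+\Psi=(G/K_-)^+$. The same holds
with plus and minus interchanged. So \eqref{eq:pair} is equivalent to
\begin{equation}\label{eq:fixed}
\Psi=T_+\Phi,\qquad \Phi=T_-\Psi,
\end{equation}
where the affine maps $T_\pm$ are given by
\begin{align}
T_+\Phi&=\frac1{(K_3)_+}
\left(\frac{g+e^{i\alpha L}(K_1\Phi)^+}{(K_3)_-}\right)^{+},\label{eq:Tp}\\
T_-\Psi&=\frac1{(K_1)_-}
\left(\frac{h+e^{-i\alpha L}(K_3\Psi)^-}{(K_1)_+}\right)^{-}.\label{eq:Tm}
\end{align}
Let $(\Phi,\Psi)\in H^-\times H^+$ satisfy \eqref{eq:fixed}. By
Lemma~\ref{lem:reg} and Theorem~\ref{thm:split}, the right-hand sides of
\eqref{eq:UV}, \eqref{eq:Tp} and \eqref{eq:Tm} lie in $\cls{a,b}$. Hence
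\emph{the solutions of \eqref{eq:main} correspond one-to-one to the
solutions of \eqref{eq:fixed} in $H^-\times H^+$}.

Kisil's iteration is
\begin{equation}\label{eq:iter}
\Psi_n=T_+\Phi_{n-1},\qquad \Phi_n=T_-\Psi_n,\qquad n\ge1,
\end{equation}
started from $\Phi_0=(K_1)_-^{-1}\bigl(f_3^-/(K_1)_+\bigr)^-$. We allow
any $\Phi_0\in H^-$.

\begin{rem}
In \cite{Kisil} the functions $(K_1\Phi)^+$ and $(K_3\Psi)^-$ appear in
the equivalent forms $(K_1^+\Phi)^+$ and $(K_3^-\Psi)^-$. The formula
corresponding to \eqref{eq:Tp} is printed there with $-g$ for $g$. This
slip of sign does not affect the estimates below, in which $g$ and $h$
cancel.
\end{rem}

\section{Convergence of the method}\label{sec:conv}

Let $M$ be a common bound on the closed strip for the six functions
$|K_j|$ and $1/|(K_j)_\pm|$, $j=1,3$. It does not depend on $L$.

Take $\Phi,\tilde\Phi\in H^-$, $\Psi,\tilde\Psi\in H^+$ and
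$a\le c\le b$. On the line $\im\alpha=c$ we have
$|e^{\pm i\alpha L}|=e^{\mp cL}$. Apply Lemma~\ref{lem:key} first to the
outer and then to the inner splitting in \eqref{eq:Tp} and
\eqref{eq:Tm}:
\begin{align}
\norm{T_+\Phi-T_+\tilde\Phi}_c
&\le M^2e^{-cL}\norm{(K_1(\Phi-\tilde\Phi))^+}_c
\le M^3e^{-cL}\norm{\Phi-\tilde\Phi}_a,\label{eq:estp}\\
\norm{T_-\Psi-T_-\tilde\Psi}_c
&\le M^2e^{cL}\norm{(K_3(\Psi-\tilde\Psi))^-}_c
\le M^3e^{cL}\norm{\Psi-\tilde\Psi}_b.\label{eq:estm}
\end{align}
These two lines give the theorem.

\begin{thm}\label{thm:main}
Let $L>6\log M/(b-a)$, so that
\[
q=M^6e^{-(b-a)L}<1 .
\]
Then \eqref{eq:main} has exactly one solution. For every $\Phi_0\in H^-$
the iterates \eqref{eq:iter} converge in $H$ to its components
$\Phi=\Phi_-^{(L)}$ and $\Psi=\Psi_+^{(0)}$. For $n\ge1$,
\begin{equation}\label{eq:step}
\begin{aligned}
\norm{\Phi_{n+1}-\Phi_n}_a&\le q\norm{\Phi_n-\Phi_{n-1}}_a,\\
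\norm{\Psi_{n+2}-\Psi_{n+1}}_b&\le q\norm{\Psi_{n+1}-\Psi_n}_b,
\end{aligned}
\end{equation}
and for $n\ge0$,
\begin{equation}\label{eq:error}
\begin{aligned}
\norm{\Phi_n-\Phi}_a&\le\frac{q^n}{1-q}\norm{\Phi_1-\Phi_0}_a,\\
\norm{\Psi_{n+1}-\Psi}_b&\le\frac{q^n}{1-q}\norm{\Psi_2-\Psi_1}_b .
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
Put $c=b$ in \eqref{eq:estp} and $c=a$ in \eqref{eq:estm}. Then $T_-T_+$
contracts $\norm{\cdot}_a$, and $T_+T_-$ contracts $\norm{\cdot}_b$, by
the factor $q$. This proves \eqref{eq:step}, and shows that
\eqref{eq:fixed} has at most one solution.

By \eqref{eq:step} and \eqref{eq:estp}--\eqref{eq:estm}, the consecutive
differences of both sequences are $O(q^n)$ on both edges of the strip.
So the sequences converge in $H$. The same estimates show that $T_\pm$
are continuous, so the limits satisfy \eqref{eq:fixed} and give the
solution of \eqref{eq:main}. Summing the geometric series in
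\eqref{eq:step} yields \eqref{eq:error}.
\end{proof}

The statement in \cite{Kisil} is printed with equality signs in
\eqref{eq:step} and \eqref{eq:error}. The proof there concerns
inequalities, and Example~\ref{ex:1} shows that this is the correct
reading.

\begin{rem}\label{rem:q0}
The theorem in \cite{Kisil} does not specify $q$, but its proof proposes
$q_0=d_1d_2\epsilon_1\epsilon_2$. Here $d_1$ and $\epsilon_1$ are the
suprema of $|(K_1)_+|$ and $|e^{-i\alpha L}/(K_1)_+|$ on $\im\alpha=a$,
while $d_2$ and $\epsilon_2$ are those of $|(K_3)_-|$ and
$|e^{i\alpha L}/(K_3)_-|$ on $\im\alpha=b$. Our computation recovers this
constant if the outer factors are left in the norms. For $n\ge1$,
Lemma~\ref{lem:key} gives
\begin{align*}
\norm{(K_3)_+(\Psi_{n+1}-\Psi_n)}_b
&\le\epsilon_2d_1\norm{(K_1)_-(\Phi_n-\Phi_{n-1})}_a,\\
\norm{(K_1)_-(\Phi_{n+1}-\Phi_n)}_a
&\le\epsilon_1d_2\norm{(K_3)_+(\Psi_{n+1}-\Psi_n)}_b .
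\end{align*}
These weighted norms are equivalent to $\norm{\cdot}_a$ and
$\norm{\cdot}_b$. So the proof above also gives convergence to a unique
solution, with error $O(q_0^n)$, whenever $q_0<1$. Example~\ref{ex:2}
shows that the weights cannot be dropped if $q_0$ is to be the one-step
constant.
\end{rem}

\section{Examples}\label{sec:ex}

Any admissible pair $K_1,K_3$ arises from \eqref{eq:main}, by taking
$A=K_3$, $B=1$, $C=K_3/K_1$. In both examples $f_1=f_2=0$, so that the
solution is $\Phi=0$. By linearity, the error for any other forcing obeys
the same recurrence.

\begin{ex}\label{ex:1}
Let $-a=b<p<s<r$ and
\[
K_1=(K_1)_+=\frac{\alpha+is}{\alpha+ip},\qquad
K_3=(K_3)_-=\frac{\alpha-is}{\alpha-ir}.
\]
Each splitting in \eqref{eq:Tp} and \eqref{eq:Tm} isolates one pole.
Taking residues at $-ip$, $is$ and $-is$ in turn gives
$\Phi_1=\Phi_0(-ip)\,w$, where
\[
w(\alpha)=\frac{i(s-p)(r-s)e^{-sL}}{(s+p)(\alpha+is)}
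\left(e^{-i\alpha L}\,\frac{\alpha+ip}{\alpha-ir}
-e^{-sL}\,\frac{s-p}{s+r}\right).
\]
Hence $\Phi_{n+1}=\rho\,\Phi_n$ for $n\ge1$, with
\[
\rho=w(-ip)=-\frac{(s-p)(r-s)}{(s+p)(s+r)}\,e^{-2sL}<0 .
\]
Suppose $\Phi_0(-ip)\ne0$. Any $q$ in \eqref{eq:step} is then at least
$|\rho|$. Since $2s$ can be arbitrarily close to $b-a$, the exponent
$b-a$ in Theorem~\ref{thm:main} cannot be increased in general.

Equality throughout \eqref{eq:step} and \eqref{eq:error} would force
$\norm{\Phi_2-\Phi_1}_a=(1-q)\norm{\Phi_1}_a$. Here, however,
$\norm{\Phi_2-\Phi_1}_a=(1+|\rho|)\norm{\Phi_1}_a$.
\end{ex}

\begin{ex}\label{ex:2}
In Example~\ref{ex:1} fix $L$ with $q_0<1$, and fix $\Phi_0$ with
$\Phi_0(-ip)=1$. Now multiply $K_1$ by the minus factor
$N=(\alpha-i\tau)/(\alpha-ir)$, $\tau>b$. This leaves $q_0$ unchanged,
and the iterates become $\Phi_1=N(-ip)\,w/N$ and $\Phi_2=\rho\,\Phi_1$.

As $\tau\to\infty$, $\Phi_1$ tends pointwise to a non-zero multiple of
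$(\alpha-ir)w$, which is not square integrable on $\im\alpha=a$. By
Fatou's lemma $\norm{\Phi_1}_a\to\infty$, and so
\[
\frac{\norm{\Phi_2-\Phi_1}_a}{\norm{\Phi_1-\Phi_0}_a}
\longrightarrow1+|\rho|>q_0 .
\]
Thus, for a general starting function, \eqref{eq:step} can fail with
$q=q_0$.
\end{ex}

\section{Conclusion}

One sweep of Kisil's iteration crosses the strip once in each direction.
The two exponentials contribute $e^{-(b-a)L}$, and every other operation
is bounded independently of $L$. This accounts for the contraction, the
error bound and the unique solvability of \eqref{eq:main} for large $L$.
We have assumed, as in \cite{Kisil}, that the kernels tend to $1$ at
infinity. It would be interesting to carry the direct estimate over to
kernels of algebraic growth and to the larger systems of~\cite{PKA}.

\begin{thebibliography}{99}

\bibitem{AW} I.~D. Abrahams and G.~R. Wickham, \emph{General Wiener--Hopf
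factorization of matrix kernels with exponential phase factors}, SIAM J.
Appl. Math. \textbf{50} (1990), 819--838.

\bibitem{BS} A.~B\"ottcher and B.~Silbermann, \emph{Analysis of Toeplitz
Operators}, 2nd ed., Springer, 2006.

\bibitem{GC} F.~D. Gakhov and Yu.~I. Cherskii, \emph{Equations of
Convolution Type} (Russian), Nauka, Moscow, 1978.

\bibitem{strip} A.~V. Kisil, \emph{The relationship between a strip
Wiener--Hopf problem and a line Riemann--Hilbert problem},
arXiv:1504.00877 (2015).

\bibitem{Kisil} A.~V. Kisil, \emph{An iterative Wiener--Hopf method for
triangular matrix functions with exponential factors}, SIAM J. Appl.
Math. \textbf{78} (2018), 45--62; arXiv:1703.08412.

\bibitem{survey} A.~V. Kisil, I.~D. Abrahams, G.~Mishuris and S.~V.
Rogosin, \emph{The Wiener--Hopf technique, its generalisations and
applications: constructive and approximate methods}, arXiv:2107.06088
(2021).

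\bibitem{KA} A.~Kisil and L.~J. Ayton, \emph{Aerodynamic noise from rigid
trailing edges with finite porous extensions}, J. Fluid Mech.
\textbf{836} (2018), 117--144.

\bibitem{MAK} E.~Medvedeva, R.~Assier and A.~Kisil, \emph{Diffraction by
a set of collinear cracks on a square lattice: an iterative Wiener--Hopf
method}, arXiv:2402.15799 (2024).

\bibitem{Musk} N.~I. Muskhelishvili, \emph{Singular Integral Equations},
Noordhoff, Groningen, 1953.

\bibitem{Noble} B.~Noble, \emph{Methods Based on the Wiener--Hopf
Technique for the Solution of Partial Differential Equations}, Pergamon,
1958.

\bibitem{PW} R.~E.~A.~C. Paley and N.~Wiener, \emph{Fourier Transforms in
the Complex Domain}, Amer. Math. Soc. Colloq. Publ. 19, 1934.

\bibitem{PKA} M.~J. Priddin, A.~V. Kisil and L.~J. Ayton, \emph{Applying
an iterative method numerically to solve $n\times n$ matrix Wiener--Hopf
equations with exponential factors}, Phil. Trans. R. Soc. A \textbf{378}
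(2020), 20190241.

\bibitem{Schw} K.~Schwarzschild, \emph{Die Beugung und Polarisation des
Lichts durch einen Spalt.~I}, Math. Ann. \textbf{55} (1901), 177--247.

\end{thebibliography}

\end{document}
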